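\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
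\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A Solomon--Tits theorem for reductive groups]{A Solomon--Tits theorem for reductive groups over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex of parabolic subgroups of a reductive group scheme over a connected semilocal ring is shown to be Cohen--Macaulay, as is the complex of pairs of opposite parabolic subgroups. The group need not be split, and the residue fields are arbitrary. For a split group over a local ring, we find a basis of apartment classes for the Steinberg module. As applications, we obtain a Curtis--Tits presentation over semilocal rings, the sphericity of the complex of isotropic partial bases, and a lower bound for the top-dimensional cohomology of principal congruence subgroups of Chevalley groups.
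\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Solomon--Tits theorem determines the homotopy type of the building of a reductive group over a field. Demazure \cite{SGA3} showed that most of the theory of parabolic subgroups survives when the field is replaced by a semilocal ring. The Bruhat decomposition, on which the classical proof rests, does not survive. Scalamandre \cite{Sca} found that the theorem nevertheless holds for $\GL_n$ over such rings. In this paper, we prove it for every reductive group scheme over every semilocal ring. The proof also applies to the split building. We then study the top-dimensional homology, and give applications to presentations and to the cohomology of arithmetic groups.

\subsection{Classical Theory}

Let $G$ be a reductive group of semisimple $k$-rank $r$ over a field $k$. The simplices of its \emph{Tits building} are the proper parabolic subgroups of $G$, ordered by reverse inclusion. The Solomon--Tits theorem \cite{Solomon} says that this complex is homotopy equivalent to a wedge of $(r-1)$-spheres. Its top reduced homology is the \emph{Steinberg module}, which has a basis given by the apartments through a fixed chamber.

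The \emph{split building} has one simplex for each ordered pair of opposite proper parabolic subgroups. It too is a wedge of $(r-1)$-spheres. This is due to Charney \cite{Charney} for $\GL_n$, and to von Heydebreck \cite{vH} for all spherical buildings, following work of Lehrer--Rylands \cite{LR}. Its simple connectivity for $r\geq 3$ is a form of the Curtis--Tits theorem \cite{Tits}.

\subsection{From Fields to Rings}

Scalamandre \cite{Sca} defines a Tits complex $\cT_n(R)$ for any commutative ring $R$, by keeping only those flags in $R^n$ which come from a basis. This complex is functorial in $R$. He proves that it is Cohen--Macaulay when $R$ has stable rank one, in particular when $R$ is semilocal. The proof compares $\cT_n(R)$ with the complex of partial bases, whose connectivity is due to van der Kallen \cite{vdK}, by means of a fiber theorem of Quillen. Rognes \cite{Rognes} had treated $R=\bbZ/p^k$, and Xu \cite{Xu} has since studied subcomplexes cut out by congruence conditions.

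All of these results concern $\GL_n$. The classical theorem holds in every type, which raises the following problem.

\begin{quest}\label{quest:main}
Does the Solomon--Tits theorem hold for every reductive group scheme over a connected semilocal ring?
\end{quest}

We have not seen this stated as a conjecture, and we know of the following partial answers. Over a semilocal Dedekind domain, the parabolic subgroups are those of the generic fiber, so the classical theorem applies. When all residue fields are infinite, one can try to move finitely many parabolic subgroups into general position, as is done for $\GL_n$ in \cite{GKRW}. For quotients of the ring of integers of a local field, the homological statement is closely related to results of Borel--Serre \cite{BS2}. For Chevalley groups, the fundamental group is governed by stability for $K_2$, studied by Stein \cite{Stein}.

The difficulty lies in the higher homotopy groups, over rings with a finite residue field. General position is then unavailable, and a general reductive group has no complex of partial bases. Even for $\Sp_{2n}$, the connectivity that Mirzaii--van der Kallen \cite{MvdK} prove for isotropic partial bases is about half of what the method of \cite{Sca} would need.

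\subsection{The Tits Complex of a Reductive Group}

Let $R$ be a semilocal ring and $G$ a reductive group scheme over $R$. We fix a split torus $S\subseteq G$ which is \emph{admissible} (Definition \ref{defn:admissible}). The two main examples are a maximal split torus when $R$ is connected, and a split maximal torus when $G$ is split. Such a torus comes with a set $\Delta$ of $r$ simple walls, and each $I\subseteq\Delta$ determines a standard parabolic subgroup $P_I$ with Levi subgroup $L_I$. Here $P_\Delta=G$. Following \cite{Sca}, we keep only the translates of the standard flags.

\begin{defn}\label{defn:tits}
The \emph{Tits complex} $\cT(G,R)$ has one simplex for each $I\subsetneq\Delta$ and each coset $gP_I(R)$ in $G(R)$. The faces of $gP_I(R)$ are the cosets $gP_J(R)$ with $J\supseteq I$. The \emph{split Tits complex} $\cT^{\pm}(G,R)$ is defined in the same way, using the groups $L_I(R)$.
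\end{defn}

When $R$ is connected and $S$ is maximal split, these are the complexes of all proper parabolic subgroups and of all pairs of opposite ones (Remark \ref{rem:all}). When $G=\GL_n$ and $S$ is the diagonal torus, $\cT(G,R)$ is the complex $\cT_n(R)$.

A complex is \emph{$d$-spherical} if it is $d$-dimensional and $(d-1)$-connected. It is \emph{Cohen--Macaulay of dimension $d$} if, in addition, the link of each $j$-simplex is $(d-j-1)$-spherical. Our main theorem answers Question \ref{quest:main}.

\begin{mainthm}\label{mainthm:CM}
Let $G$ be a reductive group scheme over a semilocal ring $R$, with an admissible torus of rank $r$. Then $\cT(G,R)$ and $\cT^\pm(G,R)$ are Cohen--Macaulay of dimension $r-1$. In particular, each is homotopy equivalent to a wedge of $(r-1)$-spheres.
\end{mainthm}

The proof is the same in all types, and takes up \S\ref{sec:conn}. We give every simplex coordinates in one of finitely many charts. The simplices with given unipotent coordinates fill out open convex subsets of an apartment, and each such subset is attached as a single top-dimensional cell.

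\begin{rem}
Over fields, the idea of cutting apartments along convex subsets appears in the work of Schulz \cite{Schulz}. Our ordering of the charts (Lemma \ref{lem:walls}) is a variant of Bj\"orner's shelling of type-selected Coxeter complexes \cite{Bjorner}. Theorem \ref{mainthm:CM} does not contain the main theorem of \cite{Sca}, which also covers rings that are not semilocal.
\end{rem}

We define the \emph{Steinberg module} $\St(G,R)=\widetilde{\HH}_{r-1}(\cT(G,R);\bbZ)$. The torus $S$ determines an apartment, with fundamental class $[A]$, and each chamber $C$ of this apartment determines a unipotent group $U_C$.

\begin{mainthm}\label{mainthm:basis}
Let $(R,\fm)$ be a local ring with residue field $k$, and assume that $S_k$ is a maximal split torus of $G_k$. Fix a minimal parabolic subgroup $B\supseteq S_k$ of $G_k$. Let $X$ be the set of elements of $\bigcup_C U_C(R)$ whose reduction lies in $B(k)$. Then the classes $x[A]$, for $x\in X$, form a basis of $\St(G,R)$.

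If moreover $G$ is split and $R$ is finite, then
\[
\rk\St(G,R)=\sum_{\Psi}(\abs{R}-1)^{\abs{\Psi\cap\Phi^+}}(\abs{\fm}-1)^{\abs{\Psi\setminus\Phi^+}},
\]
where $\Phi^+$ is the set of roots of $B$, and $\Psi$ runs over the sets of roots that lie in some open half-space.
\end{mainthm}

The hypothesis holds whenever $G$ is split, and for every $G$ when $R$ is henselian and $S$ is maximal split. When $R=k$, this is the classical basis. For other semilocal rings, our proof shows that $\St(G,R)$ is free, but does not decide whether apartment classes generate it (Question \ref{quest:apts}).

Functoriality in the ring extends the lower bound of \cite[Theorem E]{Sca} to all types.

\begin{mainthm}\label{mainthm:cohomology}
Let $G$ be a simply connected Chevalley group scheme, $\cO$ a number ring, and $\fa$ a nonzero proper ideal. Let $\Gamma(\fa)$ be the kernel of $G(\cO)\to G(\cO/\fa)$, and let $\nu$ be its virtual cohomological dimension. Then
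\[
\dim\HH^\nu(\Gamma(\fa);\bbQ)\ \geq\ \rk\St(G,\cO/\fa)=\sum_{I\subseteq\Delta}(-1)^{\abs{I}}\,[G(\cO/\fa):P_I(\cO/\fa)].
\]
\end{mainthm}

We do not claim that this bound is sharp. In \S\ref{sec:apps} we give two further applications. The first extends the Curtis--Tits theorem to semilocal rings and to higher homotopy groups.

\begin{mainthm}\label{mainthm:amalgam}
In the setting of Theorem \ref{mainthm:CM}, the map of classifying spaces
\[
\hocolim_{\abs{I}\leq d}\,BL_I(R)\longrightarrow BG(R)
\]
is $d$-connected for every $d\geq 1$. In particular, $G(R)$ is the colimit of its subgroups $L_I(R)$ with $\abs{I}\leq 2$.
\end{mainthm}

The second runs the comparison of \cite{Sca} in the opposite direction, from the Tits complex to partial bases.

\begin{mainthm}\label{mainthm:isotropic}
Let $R$ be a semilocal ring, and give $R^{2n}$ its standard symplectic form. The complex whose simplices are the unordered bases of nonzero free isotropic summands of $R^{2n}$ is $(n-1)$-spherical.
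\end{mainthm}

\section{Algebraic Preliminaries}

From now on, $R$ is a nonzero commutative semilocal ring, and $G$ is a reductive group scheme over $R$.

\subsection{Subgroups Attached to Cocharacters}

Let $\lambda\colon\bbG_m\to G$ be a cocharacter. We write $P(\lambda)$ for the subgroup of those $x$ such that $\lambda(t)x\lambda(t)^{-1}$ has a limit as $t\to0$. We write $U(\lambda)$ for the subgroup where this limit is $1$, and $L(\lambda)$ for the centralizer of $\lambda$. Then $P(\lambda)$ is parabolic, with unipotent radical $U(\lambda)$ and Levi subgroup $L(\lambda)$. We use three standard facts.
\begin{enumerate}
\item[(G1)] These subgroups are closed and smooth, $P(\lambda)=U(\lambda)\rtimes L(\lambda)$, and $P(\lambda)\cap P(-\lambda)=L(\lambda)$. The multiplication map $U(-\lambda)\times P(\lambda)\to G$ is an open immersion. This holds for any smooth affine group scheme with an action of $\bbG_m$ \cite[Theorem 4.1.7]{Conrad}.
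\item[(G2)] As a scheme, $U(\lambda)$ is a vector bundle over $R$ \cite[\S2]{SGA3}. In particular, its points lift along any surjection $R\to R/\fa$.
\item[(G3)] We have $G(R)=U(\lambda)(R)\,U(-\lambda)(R)\,P(\lambda)(R)$, and $G(R)$ surjects onto $(G/P(\lambda))(R)$ \cite[5.1 and 5.2]{SGA3}.
\end{enumerate}

\begin{lem}\label{lem:factor}
Let $\lambda,\mu$ be cocharacters of a split torus of $G$. Every $x\in U(\mu)(R)$ can be written as $x'p$, with $x'\in U(\mu)(R)\cap U(-\lambda)(R)$ and $p\in P(\lambda)(R)$.
\end{lem}
\begin{proof}
Set $H=U(\mu)$, and apply (G1) to the action of $\lambda$ on $H$. This shows that
\[
(H\cap U(-\lambda))\times(H\cap P(\lambda))\to H
\]
is an open immersion. A geometric fiber of $H$ is the product of its root groups in any order, so the map is surjective. It is therefore an isomorphism.
\end{proof}

\subsection{Admissible Tori}

Let $S=\bbG_m^{\,d}$ be a split torus in $G$, with cocharacter lattice $X_*(S)=\bbZ^d$, and set $V=X_*(S)\otimes\bbR$. Let $\Phi$ be the set of nonzero weights of $S$ on the Lie algebra of $G$. The \emph{walls} $\ker\alpha$, for $\alpha\in\Phi$, divide $V$ into relatively open cones, called \emph{facets}. The open facets are the \emph{chambers}, and the smallest facet is the intersection $V_0$ of all walls. We call $F'$ a \emph{face} of $F$ if $F'\subseteq\cl(F)$.

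The groups $P(\lambda)$, $U(\lambda)$, $L(\lambda)$ depend only on the facet $F$ containing $\lambda$, and we denote them by $P_F$, $U_F$, $L_F$. If $F'$ is a face of $F$, then
\[
U_{F'}\subseteq U_F\subseteq P_F\subseteq P_{F'}\qquad\text{and}\qquad L_F\subseteq L_{F'}.
\]
If $C$ is a chamber, then $L_C$ is the centralizer of $S$, which we call $Z$. We also have $P_{V_0}=G$ and $U_{V_0}=1$. See \cite[\S6]{SGA3} or \cite[\S2.1]{CGP}.

\begin{defn}\label{defn:admissible}
The torus $S$ is \emph{admissible} if the walls are the reflecting hyperplanes of a finite reflection group $W\subseteq\GL(X_*(S))$, and each $u\in W$ is induced by conjugation by some element $n_u\in G(R)$. Its \emph{rank} is $r=\dim V/V_0$.
\end{defn}

\begin{exmp}\label{exmp:admissible}
A split maximal torus of a split group is admissible. If $R$ is connected, then a maximal split torus is admissible \cite[7.4]{SGA3}. If $S$ is admissible in $G$, then it is admissible in every $L_F$. Indeed, the walls for $L_F$ are those containing $F$, and if $u$ fixes $F$ pointwise, then $n_u\in L_F(R)$.
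\end{exmp}

We fix an admissible torus $S$ and a chamber $C_0$. Let $\Delta$ be the set of walls of $C_0$. For $I\subseteq\Delta$, let $F_I$ be the face of $C_0$ that lies in exactly those walls of $C_0$ which belong to $I$. Set $P_I=P_{F_I}$ and $L_I=L_{F_I}$.

We will often use two facts about a finite reflection group \cite[\S1.12]{Humphreys}. A closed chamber meets each orbit in exactly one point. The stabilizer of a point is generated by the reflections it contains, and fixes the facet of that point pointwise.

\subsection{The Cone of a Unipotent Element}

Conjugation by $S$ grades the coordinate ring of $G$ by characters: a function $f$ has weight $\chi$ if $f(sxs^{-1})=\chi(s)f(x)$. Such a function vanishes at $1$ when $\chi\neq0$. For $x\in G(R)$, let $\supp(x)$ be the set of $\chi$ such that $f(x)\neq f(1)$ for some $f$ of weight $\chi$. By the definition of the limit, $x$ lies in $U(\lambda)$, $P(\lambda)$, or $L(\lambda)$ exactly when $\langle\chi,\lambda\rangle$ is positive, nonnegative, or zero, respectively, for all $\chi\in\supp(x)$. Therefore
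\begin{equation}\label{eq:sum}
H(\lambda)(R)\cap H(\mu)(R)\subseteq H(\lambda+\mu)(R)\qquad\text{for } H\in\{U,P,L\}.
\end{equation}

\begin{defn}
Let $x\in U_F(R)$ for some facet $F$. The \emph{cone} $\Omega(x)\subseteq V$ is the union of all facets $F'$ such that $x\in U_{F'}(R)$. We write $\abs{\Omega(x)}$ for the number of these facets.
\end{defn}

\begin{lem}\label{lem:cone}
Let $x\in U_F(R)$ for some facet $F$.
\begin{enumerate}
\item The cone $\Omega(x)$ is open and convex. It equals $V$ if and only if $x=1$.
\item For every facet $F'$, there is a unique $x'\in U_{F'}(R)$ with $x\in x'P_{-F'}(R)$. It satisfies $\Omega(x')\supseteq\Omega(x)\cup F'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\Omega(x)$ contains a face of a facet, then it contains that facet. So it is open. Suppose that $v_1\in F_1$, $v_2\in F_2$ and $v_1+v_2\in F_3$, where $F_1,F_2\subseteq\Omega(x)$. Facets are defined by rational linear equations and strict inequalities, so we may take $v_1,v_2$ to be cocharacters. Then \eqref{eq:sum} gives $F_3\subseteq\Omega(x)$, which proves convexity. The last assertion holds because $U_{V_0}=1$.

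(2) Uniqueness follows from $U_{F'}\cap P_{-F'}=1$. For every facet $F_1\subseteq\Omega(x)$, Lemma \ref{lem:factor} produces such an $x'$ inside $U_{F_1}(R)$.
\end{proof}

\subsection{The Residue Fields}\label{sec:residue}

Let $k_1,\dots,k_t$ be the residue fields of $R$. For a subgroup scheme $H\subseteq G$, set $\bar H=\prod_i H(k_i)$. We write $\bar g\in\bar G$ for the image of $g\in G(R)$.

For each $i$, choose a maximal split torus $S_i$ of $G_{k_i}$ containing $S_{k_i}$, and a minimal parabolic subgroup $B_i\supseteq S_i$. Let $W_i$ be the relative Weyl group. Set
\[
\tV=\bigoplus_i X_*(S_i)\otimes\bbR,\qquad \tW=\prod_i W_i,\qquad \bar B=\prod_i B_i(k_i).
\]
Then $\tW$ is a finite reflection group on $\tV$, and we fix an invariant inner product. We embed $V$ in $\tV$ diagonally. For $w\in\tW$, choose a representative $m_w\in\bar G$. The coset $m_w\bar Z$ does not depend on this choice, since $Z_{k_i}$ contains the centralizer of $S_i$.

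\begin{lem}\label{lem:residue}
The following hold.
\begin{enumerate}
\item The facets of $V$ are the nonempty intersections of $V$ with facets of $\tV$.
\item For $u\in W$, there is some $\tilde u\in\tW$ that agrees with $u$ on $V$ and satisfies $\bar n_u\in m_{\tilde u}\bar Z$.
\item For $w\in\tW$, there is some $g\in G(R)$ with $\bar g\in m_w\bar Z$.
\item Let $F$ be a facet of $V$. The double cosets $\bar Bm_w\bar P_F$ cover $\bar G$. Those of $w$ and $w'$ coincide if and only if $w$ and $w'$ agree on $F$.
\item If $h\in m_w\bar Z$, then $\bar Bh\bar P_F=h\,(h^{-1}\bar Bh\cap\bar U_{-F})\,\bar P_F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The weight spaces of $S$ are finitely generated projective modules, so each nonzero one is nonzero over some $k_i$. Hence $\Phi$ is the set of nonzero restrictions to $S$ of the roots of the tori $S_i$.

(2) Over $k_i$, the torus $n_u^{-1}S_in_u$ contains $S$, so it is a maximal split torus of $Z$. It is therefore conjugate to $S_i$ under $Z(k_i)$ \cite[20.9]{Borel}. Thus $n_u$ can be multiplied on the right by an element of $Z(k_i)$ so as to normalize $S_i$. This does not change its action on $S$.

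(3) Applying (G3) to each $k_i$ gives $\bar G=\bar U_{C_0}\bar U_{-C_0}\bar U_{C_0}\bar Z$. By (G2) and the Chinese remainder theorem, the three unipotent factors lift to $R$.

(4) This is the Bruhat decomposition over each $k_i$ \cite[\S21]{Borel}.

(5) Since $\bar Z$ normalizes $\bar U_{-F}$ and lies in $\bar P_F$, we may take $h=m_w$. The $i$th factor of $h^{-1}\bar Bh$ is then $P(\mu)(k_i)$ for a regular cocharacter $\mu$ of $S_i$. Its Levi factor centralizes $S$, so lies in $P_F$. Now apply Lemma \ref{lem:factor} over $k_i$ to $U(\mu)$.
\end{proof}

\section{Simplicial Complexes}

This section sets up notation for the two Tits complexes, and proves the result on reflection groups that will order our charts.

\subsection{The Tits Complexes}

By \eqref{eq:sum}, the group $P_I(R)$ is the intersection of the groups $P_J(R)$ with $J\supseteq I$ and $\abs{J}=r-1$. The same holds for $L_I(R)$. Each coset in Definition \ref{defn:tits} is therefore determined by its $r-\abs{I}$ vertices, and both complexes are simplicial complexes of dimension $r-1$. We regard the coset for $I=\Delta$ as the empty simplex.

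\begin{rem}\label{rem:all}
Let $R$ be connected and $S$ maximal split. By \cite[\S\S1 and 4--7]{SGA3}, every parabolic subgroup of $G$ is $G(R)$-conjugate to exactly one $P_I$, and those containing $P_I$ are the $P_J$ with $J\supseteq I$. Each $P_I$ is its own normalizer, and the $R$-points of its unipotent radical permute its opposites transitively. This identifies $\cT(G,R)$ with the complex of proper parabolic subgroups, and $\cT^\pm(G,R)$ with the complex of opposite pairs.
\end{rem}

Every facet of $V$ has the form $F=uF_I$, with $u\in W$ and a unique $I$. For $g\in G(R)$, set
\[
[g,F]=gn_uP_I(R),\qquad \langle g,F\rangle=gn_uL_I(R).
\]
The coset $n_uL_I(R)$ depends only on $F$, so these are well defined. They obey the following rules, which account for all coincidences among the symbols:
\begin{align}
[g,F]=[g',F]&\iff g^{-1}g'\in P_F(R),& [gn_u,F]&=[g,uF],\label{eq:rules}\\
\langle g,F\rangle=\langle g',F\rangle&\iff g^{-1}g'\in L_F(R),& \langle gn_u,F\rangle&=\langle g,uF\rangle.\notag
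\end{align}
The faces of $[g,F]$ or $\langle g,F\rangle$ are obtained by replacing $F$ with its faces. The rule $\langle g,F\rangle\mapsto[g,F]$ defines a simplicial map $\cT^\pm(G,R)\to\cT(G,R)$.

The facets other than $V_0$ triangulate the sphere $\Sigma$ of rays in $V/V_0$, which has dimension $r-1$. For each $g$, the rule $F\mapsto[g,F]$ defines a simplicial map $\Sigma\to\cT(G,R)$. The image of the fundamental class of $\Sigma$ is the \emph{apartment class} $g[A]$.

\begin{lem}\label{lem:links}
The link of a simplex of type $I$ in $\cT(G,R)$ is isomorphic to $\cT(L_I,R)$. The link of a simplex of type $I$ in $\cT^\pm(G,R)$ is isomorphic to $\cT^\pm(L_I,R)$.
\end{lem}
\begin{proof}
We may assume that the simplex is the identity coset. The simplices containing $P_I(R)$ as a face are the cosets in $P_I(R)/P_J(R)$, for $J\subseteq I$. The unipotent radical of $P_I$ lies in $P_J$, so this set is $L_I(R)/(L_I\cap P_J)(R)$. The groups $L_I\cap P_J$ are the standard parabolic subgroups of $L_I$. In the split complex, the corresponding set is $L_I(R)/L_J(R)$.
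\end{proof}

\begin{lem}\label{lem:disk}
Let $\Omega\neq V$ be a nonempty open convex union of facets. The facets in $\cl(\Omega)$ and in $\cl(\Omega)\setminus\Omega$ define a pair of subcomplexes of $\Sigma$ homeomorphic to $(D^{r-1},S^{r-2})$.
\end{lem}
\begin{proof}
Work in $V/V_0$, and pick a unit vector $c\in\Omega$. If $-c$ were in $\cl(\Omega)$, convexity would give $0\in\Omega$, and so $\Omega=V$. Thus every spherical geodesic from $c$ to $-c$ meets the boundary of $\Omega$ in exactly one point, which depends continuously on the geodesic. Rescaling these geodesics gives the homeomorphism.
\end{proof}

\subsection{Ordering the Translates of $V$}\label{sec:order}

Let $\cE=\{wV\mid w\in\tW\}$, a finite set of subspaces of $\tV$. The walls of $\tV$ cut out walls, facets and chambers in each $E\in\cE$. By Lemma \ref{lem:residue}(1), these are the translates of the walls, facets and chambers of $V$. By Lemma \ref{lem:residue}(2), the group $\tW$ is transitive on the set of all chambers of all members of $\cE$. We write $\tW_z$ for the stabilizer of $z\in\tV$.

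\begin{lem}\label{lem:stab}
Let $C,C'$ be chambers of $E,E'\in\cE$, and let $z\in\cl(C)\cap\cl(C')$. Then $C'=wC$ for some $w\in\tW_z$. In particular, the facet of $E$ containing $z$ is also a facet of $E'$.
\end{lem}
\begin{proof}
Choose $w\in\tW$ with $C'=wC$. Both $z$ and $w^{-1}z$ lie in $\cl(C)$, which is contained in a closed chamber of $\tV$. So they are equal. It follows that $w$ fixes the facet of $z$ pointwise, and $E'=wE$.
\end{proof}

Choose $\eta\in\tV$ on no wall of $\tV$, such that the numbers
\[
e(E)=\lVert\pr_E\eta\rVert^2,\qquad E\in\cE,
\]
are distinct. Here $\pr_E$ is orthogonal projection. Such an $\eta$ exists, since distinct subspaces give distinct quadratic forms. We call $e(E)$ the \emph{energy} of $E$. A wall of $E$ is \emph{bad} if it is contained in a member of $\cE$ of greater energy.

\begin{lem}\label{lem:walls}
Let $z\in E\in\cE$. Then $E$ has the greatest energy among the members of $\cE$ containing $z$ if and only if $z$ lies on no bad wall of $E$.
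\end{lem}
\begin{proof}
Call $E$ \emph{good at $z$} if it contains $z$ and has no bad wall through $z$. The member of greatest energy containing $z$ is good at $z$. So it suffices to show that at most one member is good at $z$.

Let $D$ be the set of $v\in\tV$ such that $\beta(v)\geq0$ for every root $\beta$ of $\tW$ with $\beta(z)=0$ and $\beta(\eta)>0$. This is a closed chamber for the reflection group $\tW_z$. Let $E$ be good at $z$, and set $p=\pr_E\eta$. Choose a chamber $C$ of $E$ whose closure contains $z+\epsilon p$ for all small $\epsilon\geq0$. We claim that $C\subseteq D$.

If not, there is a root $\beta$ with $\beta(z)=0$ and $\beta(\eta)>0$ that is negative on $C$. Then $H=E\cap\ker\beta$ is a wall of $E$ through $z$. Let $y\in E$ be the unit vector orthogonal to $H$ with $\beta(y)<0$. Since $z+\epsilon p\in\cl(C)$, we have
\[
0\geq\beta(p)=\langle p,y\rangle\beta(y),
\]
and so $\langle y,\eta\rangle=\langle y,p\rangle\geq0$. Let $s\in\tW$ be the reflection in $\ker\beta$. Then
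\[
\langle sy,\eta\rangle=\langle y,\eta\rangle-\frac{2\beta(y)\beta(\eta)}{\lVert\beta\rVert^2}>\langle y,\eta\rangle\geq0.
\]
As $s$ fixes $H$ pointwise, $sE$ is the orthogonal sum of $H$ and $\bbR\,sy$. Therefore
\[
e(sE)=\lVert\pr_H\eta\rVert^2+\langle sy,\eta\rangle^2>\lVert\pr_H\eta\rVert^2+\langle y,\eta\rangle^2=e(E).
\]
So $H$ is bad, which is a contradiction. This proves the claim.

Now let $E$ and $E'$ both be good at $z$, with chambers $C,C'\subseteq D$ as above. By Lemma \ref{lem:stab}, $C'=wC$ for some $w\in\tW_z$. Since $D$ meets each $\tW_z$-orbit once, $w$ fixes $C$ pointwise. Hence $C=C'$, and taking spans gives $E=E'$.
\end{proof}

\section{Connectivity of the Tits Complexes}\label{sec:conn}

In this section we prove Theorem \ref{mainthm:CM}. In \S\ref{sec:positions} we record the Schubert cells in which a simplex lies over the residue fields. In \S\ref{sec:coords} we use this to give every simplex coordinates. In \S\ref{sec:blocks} we group the simplices into cells. We assume that $r\geq1$, since both complexes are empty when $r=0$.

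\subsection{Positions}\label{sec:positions}

\begin{defn}
Let $\sigma=[g,F]$ be a simplex of $\cT(G,R)$, and choose $w\in\tW$ with $\bar g\in\bar Bm_w\bar P_F$. The \emph{position} of $\sigma$ is the subset $\rho(\sigma)=wF$ of $\tV$.
\end{defn}

\begin{lem}\label{lem:position}
The position of $\sigma$ is well defined. Conversely, suppose that $\rho(\sigma)=wF$, for some $w\in\tW$ and some facet $F$ of $V$. Then $\sigma=[g,F]$ for some $g$ with $\bar g\in\bar Bm_w\bar P_F$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:residue}(4), the set $wF$ depends only on $F$ and $gP_F(R)$. It remains to check the second rule in \eqref{eq:rules}. If $\bar g\in\bar Bm_w\bar P_{uF}$, then Lemma \ref{lem:residue}(2) gives
\[
\bar g\bar n_u\in\bar Bm_w\bar n_u\bar P_F=\bar Bm_{w\tilde u}\bar P_F.
\]
So $[g,uF]$ and $[gn_u,F]$ are both assigned the position $w\tilde uF$.

For the converse, use the second rule to write $\sigma=[g,F']$, where $F'$ and $F$ are faces of one chamber of $V$. If $\bar g\in\bar Bm_{w'}\bar P_{F'}$, then $w^{-1}w'F'=F$. Both facets lie in one closed chamber of $\tV$, so $w^{-1}w'$ fixes $F'$ pointwise. Hence $F'=F$, and $w'$ agrees with $w$ on $F$.
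\end{proof}

\subsection{Coordinates}\label{sec:coords}

For each $E\in\cE$, choose $w_E\in\tW$ with $w_EV=E$. Using Lemma \ref{lem:residue}(3), choose $g_E\in G(R)$ with $\bar g_E\in m_{w_E}\bar Z$. Set $\bar B_E=\bar g_E^{-1}\bar B\bar g_E$. Then
\begin{equation}\label{eq:position}
\rho[g_Ex,F]=w_EF\qquad\text{for every facet $F$, whenever }\bar x\in\bar B_E.
\end{equation}
Let $V_E$ be the set of $v\in V$ such that $w_Ev$ lies on no bad wall of $E$. The connected components of $V_E$ are open convex unions of facets, and we call them \emph{regions}. Let $E_0$ be the member of $\cE$ of greatest energy. Applying Lemma \ref{lem:walls} with $z=0$ shows that $V_E=V$ if and only if $E=E_0$.

\begin{prop}\label{prop:coords}
Every simplex of $\cT(G,R)$, including the empty one, can be written in exactly one way as $[g_Ex,F]$, where
\[
E\in\cE,\qquad F\subseteq V_E,\qquad x\in U_{-F}(R),\qquad \bar x\in\bar B_E.
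\]
Every simplex of $\cT^\pm(G,R)$ can be written in exactly one way as $\langle g_Exy,F\rangle$, where $E,F,x$ satisfy the same conditions and $y\in U_F(R)$.
\end{prop}
\begin{proof}
We first prove uniqueness. If $\sigma=[g_Ex,F]$ is written in this form, then $\rho(\sigma)=w_EF$ by \eqref{eq:position}. By Lemma \ref{lem:walls}, $E$ is the member of greatest energy containing $\rho(\sigma)$. This determines $E$, and then $F$. Finally, $x$ is determined because $U_{-F}\cap P_F=1$.

For existence, let $E$ be the member of greatest energy containing $\rho(\sigma)$. By Lemma \ref{lem:stab}, $\rho(\sigma)$ is a facet of $E$, say $\rho(\sigma)=w_EF$. No bad wall contains it, so $F\subseteq V_E$. By Lemma \ref{lem:position}, we can write $\sigma=[g,F]$ with $\bar g\in\bar B\bar g_E\bar P_F$. Lemma \ref{lem:residue}(5) now gives
\[
\bar g_E^{-1}\bar g\in(\bar B_E\cap\bar U_{-F})\,\bar P_F.
\]
In particular, the morphism $g_E^{-1}g\colon\Spec R\to G$ sends every closed point into the open subscheme $U_{-F}\times P_F$. So it factors through this subscheme, and $g_E^{-1}g=xp$ with $x\in U_{-F}(R)$ and $p\in P_F(R)$. The same factorization is unique over the residue fields, and so $\bar x\in\bar B_E$.

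The simplices of $\cT^\pm(G,R)$ lying over $[g_Ex,F]$ are the $\langle g_Exp,F\rangle$ with $p\in P_F(R)/L_F(R)$. Each such coset contains exactly one $y\in U_F(R)$.
\end{proof}

We call $(E,x,y,F)$ the \emph{coordinates} of a simplex. To treat both complexes at once, we set $y=1$ for simplices of $\cT(G,R)$.

\subsection{Blocks}\label{sec:blocks}

\begin{defn}
Two simplices lie in the same \emph{block} if they have the same coordinates $E,x,y$, and their facets lie in the same region $\Lambda$ of $V_E$. The \emph{cone} of this block $b$ is
\[
\Omega_b=\Lambda\cap(-\Omega(x))\cap\Omega(y).
\]
The \emph{height} of the block, and of each simplex in it, is the triple
\[
h=\bigl(e(E),\ \abs{\Omega(x)},\ \abs{\Omega(y)}\bigr).
\]
We order heights lexicographically.
\end{defn}

By Lemma \ref{lem:cone}(1), $\Omega_b$ is an open convex union of facets. The conditions in Proposition \ref{prop:coords} that involve the facet say precisely that it lies in $V_E$, in $-\Omega(x)$, and in $\Omega(y)$. Therefore $b$ contains exactly one simplex for each facet $F\subseteq\Omega_b$, namely the one with coordinates $(E,x,y,F)$.

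\begin{lem}\label{lem:faces}
Let $\sigma$ be a simplex with coordinates $(E,x,y,F)$, lying in the block $b$. Let $\sigma'$ be the face of $\sigma$ corresponding to a face $F'$ of $F$. If $F'\subseteq\Omega_b$, then $\sigma'$ lies in $b$. Otherwise, $h(\sigma')>h(\sigma)$.
\end{lem}
\begin{proof}
The first assertion follows from the description of $b$ above. For the second, note that $y\in U_F(R)\subseteq P_{F'}(R)$. So the image of $\sigma'$ in $\cT(G,R)$ is $[g_Ex,F']$, and this has position $w_EF'$. There are three cases.

Suppose first that $F'\not\subseteq V_E$. Then $w_EF'$ lies on a bad wall of $E$, so the first coordinate of $\sigma'$ has greater energy than $E$.

In the other two cases $F'\subseteq V_E$. Then $F'$ lies in the same region as $F$, and by Lemma \ref{lem:walls} the coordinates of $\sigma'$ have the form $(E,x',y',F')$. Here $x'$ is the unique element of $U_{-F'}(R)$ with $x\in x'P_{F'}(R)$. By Lemma \ref{lem:cone}(2), $\Omega(x')$ contains both $\Omega(x)$ and $-F'$. If $-F'\not\subseteq\Omega(x)$, it follows that $\abs{\Omega(x')}>\abs{\Omega(x)}$.

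The remaining case is $-F'\subseteq\Omega(x)$ and $F'\not\subseteq\Omega(y)$. It only occurs for the split complex, and we have $x'=x$. By Lemma \ref{lem:cone}(2), we can write $y=y''p$, where $y''\in U_{F'}(R)$, $p\in P_{-F'}(R)$, and $\Omega(y'')\supseteq\Omega(y)\cup F'$. Both $y$ and $y''$ lie in $P_{F'}(R)$, so $p\in L_{F'}(R)$. Hence $y'=y''$, and $\abs{\Omega(y')}>\abs{\Omega(y)}$.
\end{proof}

Only finitely many heights are possible. List them as $h_0>h_1>\dots>h_N$, where $h_0$ is the height of the empty simplex. Let $Y$ be either of the two complexes, and let $Y_j$ be the set of simplices of height at least $h_j$.

\begin{prop}\label{prop:cells}
Each $Y_j$ is a subcomplex of $Y$, and $Y_0$ is an $(r-1)$-sphere. For $j\geq1$, the space $Y_j$ is obtained from $Y_{j-1}$ by attaching one $(r-1)$-cell for each block of height $h_j$.
\end{prop}
\begin{proof}
Lemma \ref{lem:faces} shows that $Y_j$ is a subcomplex. The empty simplex has coordinates $(E_0,1,1,V_0)$. Its block is the only one of maximal height, and the only one whose cone is $V$. So $Y_0$ is a copy of $\Sigma$.

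Let $b$ be a block of height $h_j$, with $j\geq1$ and coordinates $E,x,y$. Consider the simplicial map sending a facet $F\subseteq\cl(\Omega_b)$ to $[g_Ex,F]$ or to $\langle g_Exy,F\rangle$, as appropriate. It maps the facets in $\Omega_b$ bijectively onto $b$. Every other facet in $\cl(\Omega_b)$ is a face of one in $\Omega_b$, so it maps into $Y_{j-1}$ by Lemma \ref{lem:faces}. By Lemma \ref{lem:disk}, this is the characteristic map of an $(r-1)$-cell. Distinct blocks have no simplex in common, and the blocks of height $h_j$ make up $Y_j\setminus Y_{j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm:CM}}

\begin{proof}
The sphere $Y_0$ is $(r-2)$-connected, and attaching $(r-1)$-cells preserves this property. By Proposition \ref{prop:cells}, both complexes are $(r-1)$-spherical.

A simplex of type $I$ has dimension $r-\abs{I}-1$. By Lemma \ref{lem:links}, its link is the corresponding complex for $L_I$. By Example \ref{exmp:admissible}, $S$ is an admissible torus of rank $\abs{I}$ in $L_I$. So the link is $(\abs{I}-1)$-spherical, as required.
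\end{proof}

\section{Generators for $\widetilde{\HH}_{r-1}(\cT(G,R))$}

We now take $Y=\cT(G,R)$, with $r\geq1$. Proposition \ref{prop:cells} shows that every $Y_j$ is $(r-1)$-spherical. For $j\geq 1$ we therefore have short exact sequences
\begin{equation}\label{eq:ses}
0\to\widetilde{\HH}_{r-1}(Y_{j-1})\to\widetilde{\HH}_{r-1}(Y_j)\to\bigoplus_{h(b)=h_j}\bbZ\to0.
\end{equation}
So $\St(G,R)$ is a free abelian group, with one generator for each block.

When $G$ is split and $S$ is a maximal torus, cones are easy to compute. Fix a chamber $C$, and order the roots that are positive on $C$. Each $x\in U_C(R)$ is uniquely a product of root elements $u_\alpha(t_\alpha)$ in this order. The subgroup $U_C\cap U_F$ is given by the vanishing of $t_\alpha$ for the roots that are not positive on $F$. Hence
\begin{equation}\label{eq:splitcone}
\Omega(x)=\{v\in V\mid\alpha(v)>0\text{ whenever }t_\alpha\neq0\}.
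\end{equation}

\subsection{Proof of Theorem \ref{mainthm:basis}}

\begin{proof}
The case $r=0$ is trivial. Under the hypothesis, $\tV=V$, so $\cE=\{V\}$ and there are no bad walls. We take $\bar B=B(k)$, $w_V=1$ and $g_V=1$. The blocks then correspond bijectively to the elements $x\in X$, and the block of $x$ has cone $-\Omega(x)$.

Fix $x\in X$, and let $F$ be any facet. By \eqref{eq:position}, the simplex $[x,F]$ has position $F$. Its coordinate $x'$ is thus the element of $U_{-F}(R)$ with $x\in x'P_F(R)$. If $-F\subseteq\Omega(x)$, then $x'=x$. Otherwise, $\Omega(x')\supsetneq\Omega(x)$ by Lemma \ref{lem:cone}(2). So the apartment of $x$ consists of the block of $x$ together with simplices of greater height. It follows that $[A]$ generates $\widetilde{\HH}_{r-1}(Y_0)$, and that for $x\neq1$ the class $x[A]$ maps in \eqref{eq:ses} to a generator of the summand belonging to its block. By induction on $j$, these classes form a basis.

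Now let $G$ be split and $R$ finite. Set $\fa_\alpha=R$ for $\alpha\in\Phi^+$, and $\fa_\alpha=\fm$ for the other roots. An element $x\in U_C(R)$ lies in $X$ exactly when $t_\alpha\in\fa_\alpha$ for all $\alpha$. Let $X_C=X\cap U_C(R)$, and let $X'_C$ be the set of tuples in $\prod_{\alpha\in\Phi}\fa_\alpha$ supported on roots that are positive on $C$. For any nonempty set of chambers, the intersection of the $X_C$ has the same size as the intersection of the $X'_C$, by \eqref{eq:splitcone}. By inclusion--exclusion, $\abs{X}=\abs{\bigcup_CX'_C}$. Counting the tuples in this union by their support $\Psi$ gives the formula.
\end{proof}

\begin{exmp}
For $\GL_n$, the sets $\Psi$ are the acyclic directed graphs on $n$ labeled vertices. Take $n=3$ and $R=\bbZ/4$. Each pair of vertices contributes a factor of $1+3+1$, and we must discard the two directed triangles. The rank is $5^3-9-3=113$, in agreement with the table in \cite{Sca}.
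\end{exmp}

In general, one apartment can contain several blocks with the same coordinates $E$ and $x$. The argument above then no longer produces enough classes.

\begin{quest}\label{quest:apts}
Is $\St(G,R)$ generated by apartment classes for every reductive group scheme over a semilocal ring?
\end{quest}

The answer is yes for $\GL_n$, by \cite[Theorem B]{Sca}. The next lemma lets us do without it.

\subsection{Proof of Theorem \ref{mainthm:cohomology}}

\begin{lem}\label{lem:surj}
Let $G$ be split, with $S$ a maximal torus, and let $\fa$ be an ideal contained in the Jacobson radical of $R$. Then $\St(G,R)\to\St(G,R/\fa)$ is surjective.
\end{lem}
\begin{proof}
The two rings have the same residue fields. We make the same choices in \S\ref{sec:residue} and \S\ref{sec:order} for both, and use the reductions of the $g_E$ over $R/\fa$. Reduction then sends the simplex with coordinates $(E,x,F)$ to the one with coordinates $(E,x\bmod\fa,F)$. Since $\Omega(x\bmod\fa)\supseteq\Omega(x)$, this does not decrease heights.

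Consider a block over $R/\fa$, with coordinates $E$ and $x_0$. Lift the root coordinates $t_\alpha$ of $x_0$ to $R$, lifting $0$ to $0$. By \eqref{eq:splitcone}, this gives an element $x$ with $\Omega(x)=\Omega(x_0)$. So there is a block over $R$, of the same height, which maps isomorphically onto the given one. Hence the map is surjective on the right-hand terms of \eqref{eq:ses}, and it is an isomorphism on $Y_0$. The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:cohomology}]
Let $K$ be the fraction field of $\cO$, and let $R$ be obtained from $\cO$ by inverting all elements prime to $\fa$. This is a semilocal Dedekind domain whose Jacobson radical contains $\fa R$, and $R/\fa R=\cO/\fa$. The scheme $G/P_I$ is proper, so it has the same points over $R$ and over $K$. By (G3), it follows that $\cT(G,R)=\cT(G,K)$. Lemma \ref{lem:surj} now provides a $G(\cO)$-equivariant surjection
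\[
\St(G,K)\to\St(G,\cO/\fa).
\]
The group $\Gamma(\fa)$ acts trivially on the target, so this map factors through the coinvariants. Since $G(K\otimes\bbR)$ is connected, Borel--Serre duality \cite{BS} gives
\[
\HH^\nu(\Gamma(\fa);\bbQ)\cong(\St(G,K)\otimes\bbQ)_{\Gamma(\fa)}.
\]
This proves the inequality. By Theorem \ref{mainthm:CM}, the reduced homology of $\cT(G,\cO/\fa)$ is concentrated in degree $r-1$. Its rank is therefore given by the Euler characteristic, which is the stated sum up to the sign $(-1)^{r-1}$.
\end{proof}

\section{Amalgams and Isotropic Partial Bases}\label{sec:apps}

\subsection{Proof of Theorem \ref{mainthm:amalgam}}

The link between coset complexes and amalgams goes back to Tits, and was extended to higher connectivity by Abels--Holz \cite{AH}.

\begin{proof}
Let $M_m$ be the homotopy colimit of the spaces $BL_I(R)$ over the subsets with $\abs{I}\leq m$. For $m\geq r$, the index poset has the final object $\Delta$, so $M_m\simeq BG(R)$. For $1\leq m\leq r$, the space $M_m$ is obtained from $M_{m-1}$ by homotopy pushout along the maps
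\[
\hocolim_{J\subsetneq I}BL_J(R)\longrightarrow BL_I(R),\qquad\abs{I}=m.
\]
The homotopy fiber of this map is the homotopy colimit of the sets $L_I(R)/L_J(R)$. This is the barycentric subdivision of $\cT^\pm(L_I,R)$, which is $(m-2)$-connected by Theorem \ref{mainthm:CM}. So $M_{m-1}\to M_m$ is $(m-1)$-connected. It follows that $M_d\to BG(R)$ is $d$-connected.

For $d=2$, we obtain an isomorphism $\pi_1(M_2)\cong G(R)$. The index poset has an initial object, so van Kampen's theorem identifies $\pi_1(M_2)$ with the colimit of the groups $L_I(R)$ with $\abs{I}\leq2$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm:isotropic}}

We use the span map of \cite{Sca}, together with the following theorem. For an element $q$ of a poset, $\ell(q)$ denotes the greatest length of a chain ending at $q$.

\begin{thm}[Quillen {\cite[Theorem 9.1]{Quillen}}]\label{thm:quillen}
Let $f\colon P\to Q$ be a map of posets, with $Q$ being $d$-spherical. Assume that for every $q\in Q$, the poset $Q_{>q}$ is $(d-\ell(q)-1)$-spherical and $f^{-1}(Q_{\leq q})$ is $\ell(q)$-spherical. Then $P$ is $d$-spherical.
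\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm:isotropic}]
Let $Q_n$ be the poset of nonzero free isotropic summands of $R^{2n}$. Projective modules of constant rank over $R$ are free, so the largest member of a chain in $Q_n$ has a basis adapted to the chain. Over a semilocal ring, such a basis extends to a symplectic basis of $R^{2n}$. Hence $\Sp_{2n}(R)$ is transitive on the chains with given ranks, and the nerve of $Q_n$ is $\cT(\Sp_{2n},R)$. By Theorem \ref{mainthm:CM}, $Q_n$ is $(n-1)$-spherical.

Let $P$ be the poset of simplices of the complex in the theorem, and let $f\colon P\to Q_n$ send a set of vectors to its span. Let $M\in Q_n$ have rank $m$, so that $\ell(M)=m-1$. The poset $(Q_n)_{>M}$ is the poset of nonzero free isotropic summands of $M^\perp/M$. It is isomorphic to $Q_{n-m}$, and so is $(n-m-1)$-spherical. The poset $f^{-1}((Q_n)_{\leq M})$ consists of the nonempty partial bases of $M\cong R^m$. It is $(m-1)$-spherical by van der Kallen's theorem \cite{vdK}, in the form given in \cite[\S3.2]{Sca}. Theorem \ref{thm:quillen} shows that $P$ is $(n-1)$-spherical.
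\end{proof}

\end{document}
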